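\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Si}{\Sigma}
\newcommand{\II}{I\!I}
\newcommand{\bz}{\bar\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The CR Bonnet Theorem Without Extrinsic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

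\begin{abstract}
The CR Bonnet theorem of Curry and Gover produces a unique embedding of a CR
manifold $\Si^{2m+1}$ into a hyperquadric from prescribed extrinsic data
satisfying a system of differential equations. We show that generically this
data can be discarded. For existence, we prove that a pointwise algebraic
solution of the Gauss equation already gives a local embedding, provided it
satisfies an explicit nondegeneracy condition. This condition is generic in
all codimensions $d\le (m-2)^2/10$, and is sharp when $d=1$ and $m\ge4$.

For uniqueness no restriction on dimension or codimension is needed. If a CR
submanifold of $\bS^{2n+1}$ satisfies an open and dense condition on a finite
jet at one point, then each of its smooth CR maps into a given sphere is the
restriction of a rational map of spheres. In particular its CR structure
determines the embedding. The rigidity theorem of Ebenfelt, Huang and Zaitsev
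for $d<m/2$ therefore holds generically for all $m$ and $d$.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Bonnet recovers a submanifold of Euclidean space from its
metric and from extrinsic data obeying the Gauss, Codazzi and Ricci equations.
It has long been known that much of this input can be superfluous. Thomas and
Allendoerfer showed that, in low codimension and for a sufficiently
nondegenerate second fundamental form, the Gauss equation implies the other two
\cite{Thomas,Allendoerfer}. Berger, Bryant and Griffiths found that genericity
gives rigidity well beyond the classical range \cite{BBG}.

In CR geometry the corresponding questions concern embeddings
$\Si^{2m+1}\to\bS^{2n+1}$ of CR codimension $d=n-m$, and the role of the
Riemann tensor passes to the Chern-Moser tensor $S$ \cite{CM}. Webster proved
that such an embedding is unique up to automorphisms of the sphere when $d=1$
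and $m\ge3$ \cite{Webster}. Ebenfelt, Huang and Zaitsev extended this to $2d<m$
\cite{EHZ}, and to pairs of embeddings whose codimensions satisfy $d+d'<m$
\cite{EHZ2}. Outside this range there are results on degenerate maps
\cite{EHZ,Ebenfelt}, on the case $(m,d)=(2,1)$ \cite{EM}, on when an embedding
is isolated \cite{DLR}, and on spherical sources (see
\cite{Faran,Forstneric,GaoNg} and, for recent progress, \cite{WYZ}). On the
side of existence, Kim and Oh gave embeddability criteria for generic
structures in terms of $S$ and its derivatives \cite{KO}; our description of
their work follows \cite{HJL}. A Bonnet theorem valid in every dimension,
codimension and signature was proved by Curry and Gover
\cite[Theorem 1.4]{CG}.

The generality of that theorem comes at a price. To apply it one must first
find the extrinsic data, and it compares two embeddings only if their data are
already known to agree. Our purpose is to remove both requirements for generic
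structures, in codimensions far above $m/2$.

\subsection{CR Embeddings and Extrinsic Data}
All objects are smooth, and all CR manifolds are nondegenerate and of
hypersurface type. Embeddings into hyperquadrics are taken to be transversal
and to respect the coorientations of the contact distributions. Two embeddings
are \emph{congruent} if they differ by an automorphism of the target.

The data in \cite{CG} consists of a Hermitian bundle with connection and two
tractor valued $1$-forms $\mathsf S$ and $\mathbb L$. The hypothesis is that a
connection assembled from these is flat. We start from less. Fix a contact form
on $\Si$, with contact distribution $H$, Levi form $\ip{\cdot}{\cdot}$ on
$V=T^{1,0}\Si$, and Tanaka-Webster connection $D^\theta$. By \emph{reduced data}
we mean a Hermitian bundle $E$ of some signature $(p',q')$, a Hermitian
connection $\nabla^E$, and a section $\II$ of $S^2V^*\otimes E\otimes\cE(1,0)$.
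Here $\cE(1,0)$ is the usual CR density bundle. Only the derivatives
$\nabla^E$ along $H$ count as part of the data. An embedding induces reduced
data, with $E\otimes\cE(1,0)$ the holomorphic normal bundle and $\II$ the CR
second fundamental form.

\subsection{Main Results}

\subsubsection{Reducing the data}
Write $\II_z=\II(z,\cdot)$, let $R^E$ be the curvature of $\nabla^E$, and couple
$D^\theta$ with $\nabla^E$. Consider the equations
\begin{gather}
S(z,\bz,z,\bz)=-\ip{\II(z,z)}{\II(\zeta,\zeta)},\tag{G}\label{G}\\
(D^\theta_x\II)(y,z)=(D^\theta_y\II)(x,z),\qquad
(D^\theta_{\bz}\II)(z,z)=0,\tag{C}\label{Cod}\\
R^E(x,y)=0,\qquad
R^E(z,\bz)=\II_z\II_\zeta^\dagger+\tfrac1{m+2}\tr(\II_z\II_\zeta^\dagger)\,
\mathrm{id},\tag{R}\label{R}
\end{gather}
imposed for all $x,y,z\in V$ and all $\zeta\in V$ \emph{orthogonal to $z$}.
Equation \eqref{G} is the CR Gauss equation of \cite{Webster,EHZ}: it says that
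$-S$ is the trace free part of $\ip{\II}{\II}$. Our first step is the
following.

\begin{thm}\label{ThmA}
Let $\Si^{2m+1}$ have signature $(p,q)$, with $m\ge2$. Reduced data of signature
$(p',q')$ is locally induced by an embedding into the hyperquadric of signature
$(p+p',q+q')$ if and only if it satisfies \eqref{G}, \eqref{Cod} and
\eqref{R}. The data determines the germ of the embedding up to congruence.
\end{thm}

\subsubsection{Existence from the Gauss equation}
Let $Q:S^2V\to E$ be a linear map at a point, with $\dim E=d\ge1$. We call a
nonzero subspace $U\subset V$ \emph{spanning} if $Q(S^2U)=E$. We call it
\emph{separating} if the only linear map $\beta:U\to E^*$ satisfying
\begin{equation}\label{sep}
\beta(x)\,Q(y,z)=\beta(y)\,Q(x,z)\qquad\text{for all }x,y,z\in U
\end{equation}
is zero. Let $r(Q)$ and $s(Q)$ be the least dimensions of a spanning and of a
separating subspace (infinite if there is none). We say that $Q$ is
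\emph{ample} if $r(Q)+s(Q)<m$.

\begin{thm}\label{ThmB}
Let $\Si^{2m+1}$ have signature $(p,q)$. Suppose that at each point the
algebraic equation \eqref{G} has an ample solution with values in a Hermitian
space of signature $(p',q')$, where $p'+q'=d$. Then $\Si$ embeds locally into
the hyperquadric of signature $(p+p',q+q')$. Any two germs of embeddings into
this hyperquadric are congruent, and no open subset of $\Si$ embeds into a
hyperquadric of smaller dimension.
\end{thm}

The solution is not assumed to vary continuously, and no derivative of $S$
enters the hypothesis. Ample maps form a dense open set whenever
$d\le(m-2)^2/10$ (Proposition \ref{GenericAmple}). For $d=1$ and $m\ge4$
ampleness means that the quadratic form $Q$ has rank at least two, and the
theorem fails for rank one (Proposition \ref{RankOne}). We do not claim that
the constant $1/10$ is optimal. Nor do we claim priority in the classical range
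$2d<m$, where there may be overlap with \cite{Webster,KO}.

\subsubsection{Uniqueness in arbitrary codimension}
Suppose for the moment that $\Si\subset\bS^{2n+1}\subset\C^{n+1}$ is real
analytic, so that it is cut out by a complex submanifold $X$ of dimension
$m+1$. Let $\Pi_\sigma$ be the affine complex hyperplane tangent to the sphere
at $\sigma\in\Si$. We say that $\Si$ is \emph{$k$-free} at $\sigma$ if the germ
of the Segre variety $X\cap\Pi_\sigma$ lies on no algebraic hypersurface of
$\Pi_\sigma$ of degree at most $k$. For smooth $\Si$ the same is asked of the
Taylor series (Definition \ref{FreeDef}).

\begin{thm}\label{ThmC}
Let $\Si^{2m+1}\subset\bS^{2n+1}$ be a connected CR submanifold, $m\ge1$, which
is $(n'+2)^3$-free at one point. Then every smooth CR map
$\Si\to\bS^{2n'+1}$ is the restriction of a rational map which is holomorphic
near $\bS^{2n+1}$ and takes $\bS^{2n+1}$ into $\bS^{2n'+1}$.
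\end{thm}

\begin{cor}\label{CorD}
Let $m,d\ge1$ be arbitrary and put $n=m+d$. Let $\Si^{2m+1}\subset\bS^{2n+1}$
be connected and $(2n+1)^3$-free at one point. If $g:\Si\to\bS^{2n'+1}$ is a
nonconstant smooth CR map and $n'<2n$, then $n'\ge n$ and $g$ is congruent to
the inclusion $\Si\subset\bS^{2n+1}\subset\bS^{2n'+1}$. In particular the CR
structure of $\Si$ determines its embedding in $\bS^{2n+1}$, and so all of its
extrinsic data.
\end{cor}

For each $m$, $d$ and $k$, the submanifolds whose jet of a fixed finite order
lies in a certain dense open set are $k$-free (Proposition \ref{GenericFree}).
Thus question (Q) of \cite{EHZ}, whether the local CR structure of $\Si$
determines $X$, has an affirmative answer generically in every dimension and
codimension. Some genericity is needed once $d\ge m$, because of the Whitney
map $\bS^{2m+1}\to\bS^{4m+1}$. For $2d<m$ the theorem of \cite{EHZ} needs none,
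and we do not recover that statement in full. The bound $n'<2n$ is sharp
(Remark \ref{Whitney}). When $d=0$ freeness is automatic, and Theorem
\ref{ThmC} becomes the rationality theorem of Forstneri\v c \cite{Forstneric}
for smooth maps.

\subsection{Geometric Intuition}
The trace terms which complicate the CR structure equations disappear when
holomorphic arguments are taken from a subspace $U$ and antiholomorphic ones
from $U^\perp$. If both subspaces are large enough to detect $\II$, then the
Bianchi identity can be used as in the Riemannian case. A subspace of dimension
comparable to $\sqrt d$ already detects a generic $\II$. This is the source of
the quadratic range in Theorem \ref{ThmB}.

For Theorem \ref{ThmC}, a CR map into a sphere sends Segre varieties into
hyperplanes. The Segre varieties form only an $(m+1)$-parameter family of
hyperplane sections of $X$. However, the linear span of the image of a section
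depends algebraically on the hyperplane once a point of the section is fixed.
Freeness therefore lets us pass from Segre varieties to all hyperplane
sections, and so from $X$ to the whole ambient space.

\subsection{Structure of the Article}
Section \ref{SecTractor} recalls the tractor calculus and extracts what we need
from Kostant's theorem. Theorem \ref{ThmA} is proved in Section
\ref{SecBonnet}. The construction of an embedding from a flat connection is
that of \cite{CG}. The use of Lie algebra cohomology to discard equations
follows the conformal theory of Burstall and Calderbank \cite{BC}; see also
\cite{Santi}. Section \ref{SecAlgebra} treats the algebra of the Gauss
equation, by a restriction to orthogonal subspaces of the kind used for maps of
balls in \cite{Faran,GaoNg}. Theorem \ref{ThmB} follows in Section
\ref{SecGauss}. Section \ref{SecFree}, which can be read independently, proves
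Theorem \ref{ThmC} and Corollary \ref{CorD}.

\section{Tractor Calculus and Homogeneity}\label{SecTractor}

In Sections \ref{SecTractor}--\ref{SecGauss} we work locally, with $m\ge2$ and a
fixed contact form $\theta$ with Reeb field $T$. Hermitian forms are linear in
the first argument, and curvature means
$[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$. In algebraic formulae we
suppress density weights by means of a unit section of $\cE(1,0)$.

\subsection{The Standard Tractor Bundle}
We use the following facts from \cite[Section 3]{CG}. The contact form splits
the standard tractor bundle as
\[
\cT=\C Z\oplus\{W_z:z\in V\}\oplus\C Y .
\]
Here $Z$ and $Y$ are null and orthogonal to the $W_z$, with $\ip ZY=1$ and
$\ip{W_z}{W_\zeta}=\ip z\zeta$. Give the three summands degrees $1,0,-1$. Give
covectors annihilating $T$ degree $1$, and give $\theta$ degree $2$. The total
degree of a bundle valued form is its \emph{homogeneity}, and a subscript $\ell$
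denotes the component of homogeneity $\ell$.

The tractor connection $D$ is special unitary and has the form
$D_\xi=D^\theta_\xi+\xi\bullet{}+\mathsf P(\xi)$. Here $\mathsf P$ has
homogeneity at least $2$, and the only nonzero actions of $\xi\bullet$ are
\begin{equation}\label{bullet}
x\bullet Z=W_x,\qquad \bar x\bullet W_z=-\ip zx Y,\qquad T\bullet Z=iY
\qquad(x,z\in V).
\end{equation}
The curvature $\kappa$ of $D$ has homogeneity at least $2$, and
\[
\ip{\kappa(x,\bar y)W_z}{W_\zeta}=S(x,\bar y,z,\bz).
\]

\subsection{Null Components}
Formula \eqref{bullet} identifies each tangent space with the negative part
$\fg_-$ of the graded Lie algebra $\fg=\mathfrak{su}(\cT)$. The covariant
exterior derivative on tractor valued forms does not lower homogeneity, and its
homogeneity preserving part is the Lie algebra differential $\partial$ of
$\fg_-$ \cite{CS}. We need three kinds of coefficients: trivial ones,
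$\Hom(\cT,E)$ with $\fg$ acting trivially on $E$, and $\fg$ itself.

\begin{lem}\label{NullLemma}
Let $U\subset V$ be a subspace, $z\in U$ and $\zeta\in U^\perp$. Let $\phi$ be a
$j$-form, and let $A$ be the value of $\partial\phi$ on $j+1$ vectors from
$U\oplus\overline{U^\perp}$. For the three kinds of coefficients we have,
respectively,
\[
A=0,\qquad AW_z=0,\qquad \ip{AW_z}{W_\zeta}=0 .
\]
\end{lem}
\begin{proof}
By \eqref{bullet} the elements of $U\oplus\overline{U^\perp}$ commute with one
another, annihilate $W_z$, and have images orthogonal to $W_\zeta$. So every
term in the formula for $\partial\phi$ contributes zero.
\end{proof}

\begin{lem}\label{Kostant}
For each of these coefficients, $H^1(\fg_-,\cdot)$ vanishes in homogeneity at
least $2$, and $H^2(\fg_-,\cdot)$ vanishes in homogeneity at least $3$. A
$\partial$-closed $2$-form $K$ of homogeneity $2$ is exact if and only if the
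following hold for all $x,y,z$ and all $\zeta\perp z$:
\begin{enumerate}
\item for trivial coefficients, $K(x,y)=K(\bar x,\bar y)=K(z,\bz)=0$;
\item for $\Hom(\cT,E)$, $K(x,y)W_z=K(z,\bz)W_z=0$;
\item for $\fg$, $\ip{K(z,\bz)W_z}{W_\zeta}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Complexify, using the basis $Z,W_{e_1},\dots,W_{e_m},Y$ for an orthogonal basis
$e_i$ of $V$. The crossed simple roots of $\mathfrak{sl}(m+2)$ are $\alpha_1$ and
$\alpha_{m+1}$. Consider an irreducible module of lowest weight $-\lambda$, with
$\lambda=\sum a_i\omega_i$. By Kostant's theorem (\cite{Kostant},
\cite[Theorem 3.3.5]{CS}) the space $H^j$ is a sum of pairwise nonisomorphic
irreducible $\fg_0$-modules, one for each element $w$ of length $j$ in the Hasse
diagram. The summand of $w$ is generated by the cochain
\begin{equation}\label{lwv}
\Big(\bigwedge_{\alpha>0,\ w^{-1}\alpha<0}\xi_{-\alpha}^*\Big)\otimes v_{-w\lambda},
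\end{equation}
where $\xi_{-\alpha}$ is a root vector and $v_{-w\lambda}$ a weight vector.

For $j=1$ the elements are $s_1$ and $s_{m+1}$. For $j=2$ they are $s_1s_2$,
$s_1s_{m+1}$ and $s_{m+1}s_m$. Each fundamental weight takes the value $1$ on
the grading element. As $m\ge2$, it follows that \eqref{lwv} has homogeneity
$j-\sum a_i$, where the sum is over those $i$ for which $s_i$ does not occur in
$w$. This gives the vanishing statements.

Conditions (1)--(3) hold for exact forms by Lemma \ref{NullLemma}. Condition (1)
says that $K$ is a multiple of the Levi form, and so is sufficient. In case (2)
we have $\lambda=\omega_1$, and the cochains \eqref{lwv} of homogeneity $2$ are
those of $s_1s_2$ and $s_1s_{m+1}$. They have $K(e_1,e_2)W_{e_1}\ne0$ and
$K(e_1,\bar e_m)W_{e_1}\ne0$ respectively. In case (3) only $s_1s_{m+1}$ occurs,
and $K(e_1,\bar e_m)W_{e_1}$ is a nonzero multiple of $W_{e_m}$. In each case
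the classes satisfying the condition form a $\fg_0$-submodule which contains
none of these generators. This submodule is therefore zero.
\end{proof}

\section{The Reduced Bonnet Theorem}\label{SecBonnet}

\subsection{Adapted Connections}
Given reduced data, assign degree $0$ to $E$. Define a $\Hom(\cT,E)$ valued
$1$-form $L$ of homogeneity $1$ by $L(x)W_z=\II(x,z)$, all other components
being zero. Put
\[
\nabla^0=\begin{pmatrix}D&-L^\dagger\\ L&\nabla^E\end{pmatrix}
\qquad\text{on }\cT\oplus E,
\]
where $L^\dagger(\xi)=L(\bar\xi)^\dagger$. A Hermitian connection $\nabla$ is
\emph{adapted} to the data if $\nabla-\nabla^0$ has homogeneity at least $2$.
This notion involves $\nabla^E$ only along $H$. For an adapted connection
\begin{equation}\label{solder}
\nabla_{\bar x}Z\equiv0,\qquad\nabla_xZ\equiv W_x,\qquad\nabla_TZ\equiv iY
\qquad\text{modulo }Z .
\end{equation}

Write the curvature $K$ of $\nabla$ in blocks $K^{\cT\cT}$, $K^{E\cT}$, $K^{EE}$,
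and set
\[
K^\circ=K-\tfrac1{m+2}(\tr K^{\cT\cT})\,\mathrm{id}.
\]
We call $\nabla$ \emph{projectively flat} if $K^\circ=0$. The form $K^\circ$ takes
values in
\begin{equation}\label{blocks}
\fg\oplus\Hom(\cT,E)\oplus\mathfrak u(E),
\end{equation}
which we identify with $\mathfrak u(\cT\oplus E)$ modulo scalars. On forms with
these values the homogeneity preserving part of $d^\nabla$ is again $\partial$,
acting on each summand separately. By the Bianchi identity the lowest
homogeneous component of $K^\circ$ is $\partial$-closed.

\subsection{Developments}
Suppose $\nabla$ is adapted and projectively flat. Its curvature is a closed
scalar $2$-form, so locally $\nabla$ becomes flat after subtracting an imaginary
$1$-form. In a parallel trivialisation the null line $\C Z$ defines a map into
the hyperquadric, well defined up to congruence, which we call the
\emph{development} of $\nabla$. By \eqref{solder} it is a transversal CR
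immersion.

Conversely, every embedding is the development of a projectively flat
connection adapted to its induced data. Indeed, by \cite[Theorem 1.3]{CG} the
flat ambient tractor bundle, twisted by a Hermitian line bundle with
connection, is $\cT\oplus E$ with connection
\[
\begin{pmatrix}D+\mathsf S&-\mathbb L^\dagger\\ \mathbb L&\nabla^E\end{pmatrix}.
\]
The formulae of \cite[Sections 5.4 and 6.3]{CG} show that $\mathsf S$ and
$\mathbb L-L$ have homogeneity at least $2$.

\begin{lem}\label{Congruence}
Let $\nabla$ and $\nabla'$ be projectively flat and adapted to two sets of
reduced data of the same signature. Their developments are congruent if and
only if the two sets of data are isomorphic.
\end{lem}
\begin{proof}
Suppose the data agree. Modulo scalars, $\phi=\nabla'-\nabla$ has homogeneity at
least $2$ and satisfies $d^\nabla\phi+\phi\wedge\phi=0$. So its lowest component
is $\partial$-closed, and hence exact by Lemma \ref{Kostant}. Thus
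$\phi_2=\partial\psi$, where $\psi$ has degree $2$; that is, $\psi$ maps $Y$ into
$\C Z$ and kills the other summands. Conjugating $\nabla'$ by $e^\psi$, which
fixes $Z$, we arrange that $\phi_2=0$. There are no endomorphisms of degree
greater than $2$, so now $\phi=0$. The developments therefore agree.

Conversely, a congruence gives an isometry $u:\cT\oplus E\to\cT\oplus E'$ which
intertwines the connections up to a scalar $1$-form and has $uZ=cZ$. By
\eqref{solder}, $uY\equiv cY$ and $uW_x\equiv cW_x$ modulo $Z$. Hence $|c|=1$,
and we may assume $c=1$. Since $u$ preserves the span of $Z$ and $Y$, it also
preserves the orthogonal complement. So $u=e^\psi\oplus u_0$, with $\psi$ of
degree $2$ and $u_0:E\to E'$ an isometry. Conjugation by $e^\psi$ changes a
connection only in homogeneity at least $2$. Now compare the two connections in
homogeneity $1$. The $\cT\cT$ block shows that the scalar $1$-form vanishes on
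$H$. The other blocks show that $u_0$ matches the second fundamental forms, and
the connections along $H$.
\end{proof}

In particular, the development of $\nabla$ induces the data to which $\nabla$ is
adapted.

\subsection{The Gauss, Codazzi and Ricci Equations}
The curvature of $\nabla^0$ has blocks
\[
K^{\cT\cT}=\kappa-L^\dagger\wedge L,\qquad K^{E\cT}=d^{D,\nabla^E}L,\qquad
K^{EE}=R^E-L\wedge L^\dagger .
\]
The only possible component of homogeneity less than $2$ is $\partial L$, and
this vanishes because $\II$ is symmetric. Since $L$ kills $Z$ and $Y$, and
$L(T)=0$, we obtain
\begin{align}
\ip{K^{\cT\cT}(z,\bz)W_z}{W_\zeta}&=S(z,\bz,z,\bz)+\ip{\II(z,z)}{\II(\zeta,\zeta)},\notag\\
K^{E\cT}(x,y)W_z&=(D^\theta_x\II)(y,z)-(D^\theta_y\II)(x,z),\label{KB}\\
K^{E\cT}(\bar y,x)W_z&=(D^\theta_{\bar y}\II)(x,z),\label{KC}\\
K^{\circ EE}(z,\bz)&=R^E(z,\bz)-\II_z\II_\zeta^\dagger
-\tfrac1{m+2}\tr(\II_z\II_\zeta^\dagger)\,\mathrm{id},\notag
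\end{align}
and $K^{\circ EE}(x,y)=R^E(x,y)$. With Lemma \ref{Kostant} this proves:

\begin{lem}\label{GCR}
For $\nabla^0$, the three components of $K^\circ_2$ in \eqref{blocks} are
$\partial$-exact if and only if \eqref{G}, \eqref{Cod} and \eqref{R} hold,
respectively.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Adding a form $\phi$ of homogeneity $\ell\ge2$ to an adapted connection changes
$K^\circ$ by $\partial\phi$ plus terms of higher homogeneity. If the data is
induced by an embedding, then some adapted connection has $K^\circ=0$, and the
three equations follow from Lemma \ref{GCR}.

Conversely, if the equations hold we can modify $\nabla^0$ so that $K^\circ_2=0$.
The modification may be taken smooth, as $\partial$ is a bundle map of constant
rank. If $K^\circ$ has homogeneity at least $\ell\ge3$, then $K^\circ_\ell$ is
closed, hence exact by Lemma \ref{Kostant}, and can be removed in the same way.
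After finitely many steps we reach a projectively flat adapted connection. Its
development is the required embedding, and uniqueness is Lemma
\ref{Congruence}.
\end{proof}

\section{The Algebra of the Gauss Equation}\label{SecAlgebra}

Fix $Q:S^2V\to E$ with $\dim E=d\ge1$, and write $r=r(Q)$, $s=s(Q)$. The word
\emph{generic} refers to a nonempty Zariski open set. Such sets in the
Grassmannians are preserved by $U\mapsto U^\perp$.

\subsection{Spanning and Separating Subspaces}
Both properties are Zariski open. A separating subspace is spanning: if
$\epsilon\in E^*$ kills $Q(S^2U)$, then $\beta=\xi\otimes\epsilon$ satisfies
\eqref{sep} for every $\xi\in U^*$. A line is never separating. A subspace $U'$
containing a separating $U$ is separating: a solution $\beta$ on $U'$ vanishes on
$U$, and then \eqref{sep} with $y,z\in U$ gives $\beta(x)=0$ for all $x\in U'$.

Thus a generic subspace of dimension at least $r$ is spanning, and one of
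dimension at least $s$ is separating. Since $s\ge\max(r,2)$, an ample $Q$ has
\begin{equation}\label{ineq}
2r<m,\qquad r\le m-3,\qquad s\le m-2 .
\end{equation}

\begin{prop}\label{GenericAmple}
If $m\ge2$ and $10d\le(m-2)^2$ then a generic $Q$ is ample. If $d=1$ and
$m\ge4$, then $Q$ is ample if and only if it has rank at least two.
\end{prop}
\begin{proof}
Let $r_0$ and $s_0$ be the least positive integers with $\binom{r_0+1}2\ge d$ and
$s_0^2\ge3d+1$. Then $r_0<\sqrt{2d}+\frac12$ and $s_0\le\sqrt{3d}+1$, so
$r_0+s_0<\sqrt{10d}+\frac32<m$. A fixed $r_0$-plane is spanning for generic $Q$.

Fix an $s_0$-plane $U$. For generic $Q$ it is spanning, and the kernel $N$ of $Q$
on $S^2U$ is a generic subspace of codimension $d$. A nonzero solution of
\eqref{sep} gives a nonzero symmetric trilinear form $\beta(x)Q(y,z)$, which
annihilates $U\cdot N\subset S^3U$. Hochster and Laksov proved that for a generic
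space $N$ of forms of one degree, multiplication by linear forms has maximal
rank \cite{HL}. So $U\otimes N\to S^3U$ is onto when
$s_0\big(\binom{s_0+1}2-d\big)\ge\binom{s_0+2}3$. This inequality is
$s_0^2\ge3d+1$, so $U$ is separating.

If $d=1$ and $Q\ne0$ then $r=1$, and $U$ is separating exactly when $Q|_U$ has
rank at least two.
\end{proof}

The next lemma passes from subspaces to the whole space.

\begin{lem}\label{Glue}
Let $V'\subset V$ have dimension greater than $r$ and contain a spanning
$r$-plane. Let $f:S^2V'\to E'$ be a linear map into any vector space. If
$f|_{S^2U}$ factors through $Q|_{S^2U}$ for generic $(r+1)$-planes $U\subset V'$,
then $f=u\circ Q$ on $S^2V'$ for a unique linear $u:E\to E'$.
\end{lem}
\begin{proof}
The variety of flags $U_0\subset U$ of dimensions $r$, $r+1$ is irreducible. So
we can choose a spanning $U_0$ contained in a member of the given open set.
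There is a unique $u$ with $f=u\circ Q$ on $S^2U_0$. For generic $z\in V'$ the
plane $U_0+\C z$ is also in the open set, and the factor there must be $u$.
Hence $f(z,z)=uQ(z,z)$ for generic $z$, and so for all $z$.
\end{proof}

\subsection{Solutions of the Gauss Equation}
From now on $E$ is a nondegenerate Hermitian space.

\begin{lem}\label{Unique}
Suppose $2r<m$. Let $Q':S^2V\to E'$, with $E'$ Hermitian of dimension at most
$d$, satisfy
$\ip{Q'(z,z)}{Q'(\zeta,\zeta)}=\ip{Q(z,z)}{Q(\zeta,\zeta)}$ whenever
$z\perp\zeta$. Then $Q'=u\circ Q$ for a bijective isometry $u:E\to E'$.
\end{lem}
\begin{proof}
For a generic $(r+1)$-plane $U$, both $U$ and $U^\perp$ are spanning. By
polarisation
\[
\ip{Q'(a)}{Q'(b)}=\ip{Q(a)}{Q(b)},\qquad a\in S^2U,\ b\in S^2U^\perp .
\]
This pairing has rank $d$. Hence $\dim E'=d$, both subspaces are spanning for
$Q'$, and $Q$ and $Q'$ have the same kernel on $S^2U$, namely the left kernel of
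the pairing. Lemma \ref{Glue} gives $Q'=u\circ Q$, and the display shows that $u$
is an isometry.
\end{proof}

\begin{lem}\label{Smooth}
Suppose that at each $\sigma\in\Si$ equation \eqref{G} has a solution $Q_\sigma$
with values in a Hermitian space of dimension $d$, and that $2r(Q_\sigma)<m$.
Then there are a smooth Hermitian bundle $E$ and a smooth $\II$ which agrees
with $Q_\sigma$ at each point, up to isometry.
\end{lem}
\begin{proof}
Near a point $\sigma_0$, trivialise $V$ so that the Levi form is constant, and
put $r=r(Q_{\sigma_0})$. Let $\cW_\sigma\subset S^2V^*$ be the $d$-dimensional
space spanned by the components of $Q_\sigma$. For an $(r+1)$-plane $U$, let
$\cW^U_\sigma\subset S^2U^*$ be spanned by the forms
$z\mapsto S_\sigma(z,\bz,z,\bz)$ with $\zeta\in U^\perp$. This is the image of a
linear map depending smoothly on $\sigma$, and by \eqref{G} it lies in
$\cW_\sigma|_U$. For generic $U$ it has dimension $d$ at $\sigma_0$. It then has
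dimension $d$ nearby, so it equals $\cW_\sigma|_U$ and varies smoothly.

By Lemma \ref{Glue}, $\cW_{\sigma_0}$ consists of those $f$ with
$f|_U\in\cW^U_{\sigma_0}$ for all such $U$. Finitely many $U$ suffice. For
$\sigma$ near $\sigma_0$ the corresponding finite linear system has a solution
space of dimension at most $d$, by semicontinuity, and this space contains
$\cW_\sigma$. So $\cW$ is a smooth bundle. Take $E\otimes\cE(1,0)=\cW^*$, with
$\II$ the tautological map, and with the Hermitian form transported from the
target of $Q_\sigma$. For one generic $U$, equation \eqref{G} on
$S^2U\times S^2U^\perp$ expresses this form in terms of $S$. So it is smooth.
\end{proof}

\subsection{The Derived Gauss Equation}
The Bianchi identity will lead to the following linear problem.

\begin{lem}\label{Derived}
Let $Q$ be ample. Let $B(x,y,z)\in E$ be trilinear, and let $C(y,\zeta)\in E$ be
antilinear in $y$ and quadratic in $\zeta$. Suppose that
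\begin{equation}\label{derived}
\ip{B(x,y,z)}{Q(\zeta,\zeta)}=\ip{Q(x,z)}{C(y,\zeta)}-\ip{Q(y,z)}{C(x,\zeta)}
\end{equation}
whenever $x,y,z\perp\zeta$. Then there is a unique antilinear
$\omega:V\to\End E$ with $C(y,\zeta)=\omega(y)Q(\zeta,\zeta)$ for all
$y\perp\zeta$. If $\omega=0$ then $B=0$.
\end{lem}
\begin{proof}
Call an $(r+1)$-plane $U$ \emph{good} if it contains a spanning $r$-plane and
$U^\perp$ is separating. This is an open condition, and it holds generically
because $m-r-1\ge s$. Extend $C(y,\cdot)$ linearly to $S^2V$. Let $U$ be good and
let $a\in S^2U$ satisfy $Q(a)=0$. By \eqref{derived},
$\beta(y)=\ip{\cdot}{C(y,a)}$ solves \eqref{sep} on $U^\perp$, so it vanishes.
Hence
\[
C(y,a)=\omega_U(y)Q(a),\qquad y\in U^\perp,\ a\in S^2U,
\]
for a unique antilinear $\omega_U:U^\perp\to\End E$.

Let $y\neq0$ be orthogonal to some good plane. Then the generic $(r+1)$-plane in
$y^\perp$ is good. By Lemma \ref{Glue} there is a unique $\omega(y)$ with
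$C(y,\cdot)=\omega(y)Q$ on $S^2y^\perp$, and $\omega(y)=\omega_U(y)$ for every good
$U\perp y$.

Since $\dim U^\perp\ge2$, a generic pair $y,y'$ is orthogonal to a common good
plane. So $\omega$ is antilinear on the span of a generic pair. For a generic
basis $y_1,\dots,y_m$ and generic $t_i\in\C$, apply this in turn to the pairs
$(t_1y_1+\dots+t_jy_j,\,y_{j+1})$. We obtain
$\omega(\sum t_iy_i)=\sum\bar t_i\,\omega(y_i)$. Thus $\omega$ agrees generically
with an antilinear map, and by continuity this map has the required property
for all $y\perp\zeta$. It is unique because a generic hyperplane is spanning.

If $\omega=0$, then $B(x,y,z)$ is orthogonal to $Q(\zeta,\zeta)$ for every
$\zeta\perp x,y,z$. For generic $x,y,z$ these $\zeta$ form a spanning subspace,
by \eqref{ineq}. So $B=0$.
\end{proof}

\section{Embeddings from the Gauss Equation}\label{SecGauss}

Assume the hypothesis of Theorem \ref{ThmB}. Lemma \ref{Smooth} provides $E$ and
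a smooth, pointwise ample $\II$ satisfying \eqref{G}. It remains to find the
connection.

\subsection{The Codazzi Equation}

\begin{prop}\label{CodazziProp}
There is a Hermitian connection on $E$ for which \eqref{Cod} holds, and it is
unique along $H$.
\end{prop}
\begin{proof}
Begin with any Hermitian connection $\nabla^E$. By Lemma \ref{GCR} we may add a
$\fg$-valued form $\mathsf S$ of homogeneity $2$ to $\nabla^0$ so that
$K^{\circ\cT\cT}$ has homogeneity at least $3$. This does not alter $K_2^{E\cT}$.
The $\cT\cT$ block of the Bianchi identity is
\[
d^{D+\mathsf S}K^{\cT\cT}=L^\dagger\wedge K^{E\cT}-(K^{E\cT})^\dagger\wedge L .
\]
In homogeneity $3$ the left side is $\partial K_3^{\circ\cT\cT}$ plus a scalar
form. Take $x,y,z\perp\zeta$. Evaluate on $(x,y,\bz)$, apply the result to
$W_z$, and pair with $W_\zeta$. The left side gives zero, by Lemma
\ref{NullLemma} with $U=\zeta^\perp$ and because $\ip z\zeta=0$. As
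$L(\bz)=L^\dagger(x)=L^\dagger(y)=0$, the right side gives
\begin{multline*}
\ip{K^{E\cT}(x,y)W_z}{\II(\zeta,\zeta)}
-\ip{\II(x,z)}{K^{E\cT}(\bar y,\zeta)W_\zeta}\\
+\ip{\II(y,z)}{K^{E\cT}(\bar x,\zeta)W_\zeta}.
\end{multline*}
By \eqref{KB} and \eqref{KC}, equation \eqref{derived} therefore holds with
$Q=\II$ and
\[
B(x,y,z)=(D^\theta_x\II)(y,z)-(D^\theta_y\II)(x,z),\qquad
C(y,\zeta)=(D^\theta_{\bar y}\II)(\zeta,\zeta).
\]

Lemma \ref{Derived} yields $\omega$, which is smooth since it is the unique
solution of a smooth linear system. Add to $\nabla^E$ the skew-Hermitian
$1$-form $\eta$ given by $\eta(\bar y)=-\omega(y)$, $\eta(y)=\omega(y)^\dagger$ and
$\eta(T)=0$. For the new connection $C(y,\zeta)=0$ whenever $y\perp\zeta$, which
is the second equation in \eqref{Cod}. Identity \eqref{derived} holds for the
new connection too, now with $\omega=0$. So $B=0$, which is the first equation.

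If two connections satisfy \eqref{Cod}, their difference $\eta$ has
$\eta(\bz)\II(z,z)=0$ for all $z\perp\zeta$. A generic hyperplane is spanning, so
$\eta(\bz)=0$. As $\eta$ is skew-Hermitian, it vanishes on $H$.
\end{proof}

\subsection{The Ricci Equation}

\begin{prop}\label{RicciProp}
The connection of Proposition \ref{CodazziProp} satisfies \eqref{R}.
\end{prop}
\begin{proof}
By Lemma \ref{GCR} there is an adapted connection for which $K^{\circ\cT\cT}$ and
$K^{E\cT}$ have homogeneity at least $3$, while $\varrho=K_2^{\circ EE}$ is the
same as for $\nabla^0$. In homogeneity $3$ the $E\cT$ block of the Bianchi
identity reads
\[
\partial K_3^{E\cT}=\varrho\wedge L .
\]
Evaluate on $(x,y,\bz)$ and apply to $W_z$, where $x,y,z\perp\zeta$. By Lemma
\ref{NullLemma},
\[
\varrho(x,\bz)\II(y,z)=\varrho(y,\bz)\II(x,z).
\]
For generic $\zeta$ the hyperplane $\zeta^\perp$ is separating. Composing with
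elements of $E^*$ we conclude that $\varrho(x,\bz)=0$ for all $x\perp\zeta$.

Next evaluate on $(x,\bz,\bz')$ and apply to $W_z$, where $x$ and $z$ are
orthogonal to both $\zeta$ and $\zeta'$. This gives
$\varrho(\bz,\bz')\II(x,z)=0$. A generic subspace of codimension two is spanning,
so $\varrho(\bz,\bz')=0$. Taking adjoints, $\varrho(\zeta,\zeta')=0$. These
conclusions are \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Existence follows from Propositions \ref{CodazziProp} and \ref{RicciProp} and
Theorem \ref{ThmA}. Consider another embedding, of codimension at most $d$. Its
data satisfies \eqref{G} and \eqref{Cod}. By Lemma \ref{Unique} the codimension
is $d$ and $\II'=u\circ\II$ for an isometry $u$, which is smooth because $\II$ is
surjective. By Proposition \ref{CodazziProp} the connections correspond along
$H$. Theorem \ref{ThmA} now gives congruence.
\end{proof}

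\begin{rem}\label{UniqueRem}
The uniqueness argument, including that in Proposition \ref{CodazziProp}, uses
only $2r(\II)<m$. A surjective $\II$ has $r\le d$, so for such $\II$ this
includes the range $2d<m$ of \cite{EHZ}.
\end{rem}

\subsection{The Rank One Case}

\begin{prop}\label{RankOne}
For $m\ge3$ let $\Si\subset\C^{m+1}$ be the hypersurface
\[
\operatorname{Im}w=-\log(1-|z_1|^2)+|z_2|^2+\dots+|z_m|^2,\qquad|z_1|<1 .
\]
Then \eqref{G} has a smooth solution of rank one with values in a positive
definite line bundle, but no open subset of $\Si$ embeds in $\bS^{2m+3}$.
\end{prop}
\begin{proof}
For the standard contact form, $D^\theta$ on $V$ is pulled back from the K\"ahler
product of the hyperbolic disc with $\C^{m-1}$. Let $\mathcal L\subset V$ be the
line tangent to the disc, and let $x^1$ be the component of $x$ along a unit
vector $e_1\in\mathcal L$. The curvature of $\mathcal L$ on $(x,\bar y)$ is
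$-c\,x^1\overline{y^1}$ for a constant $c>0$, and $\mathcal L^\perp$ is flat. So
\eqref{G} holds with $E=\mathcal L^2\otimes\cE(-1,0)$ and
$\II(x,z)=\sqrt c\,x^1z^1e_1^2$. This $\II$ is parallel for the natural
connection, so \eqref{Cod} holds.

By Remark \ref{UniqueRem} an embedding in $\bS^{2m+3}$ would induce exactly this
data. Since $\cE(-1,0)$ is an $(m+2)$th root of the canonical bundle,
\[
R^E(z,\bz)=\big({-2}+\tfrac1{m+2}\big)c\,z^1\overline{\zeta^1}
\qquad\text{for }z\perp\zeta .
\]
Equation \eqref{R} requires the coefficient $1+\frac1{m+2}$ instead. There are
orthogonal $z,\zeta$ with $z^1\overline{\zeta^1}\ne0$, so this is a contradiction.
\end{proof}

\section{Rigidity in Arbitrary Codimension}\label{SecFree}

Now let $m\ge1$. We view $\bS^{2n+1}$ as the set of null lines in
$\bV=\C^{n+1,1}$, and write $v^\flat=\ip{\cdot}{v}\in\bV^*$. A CR submanifold $\Si$
has the CR lift $F:\Si\to\bV$, $F(\sigma)=(1,\sigma)$. Sections of $T^{1,0}\Si$
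annihilate $F^\flat$. Applying them to $\ip FF=0$ shows that all iterated
$(1,0)$-derivatives of $F$ lie in $F^\perp$.

\subsection{Free Submanifolds}

\begin{defn}\label{FreeDef}
We say that $\Si$ is \emph{$k$-free} at $\sigma$ if the following holds. Whenever
$P$ is a homogeneous polynomial of degree $k$ on $\bV$ such that
\[
X_1\cdots X_j(P\circ F)(\sigma)=0
\]
for all $j\ge0$ and all local sections $X_i$ of $T^{1,0}\Si$, then $P$ vanishes on
the hyperplane $F(\sigma)^\perp$.
\end{defn}

Equivalently, the iterated $(1,0)$-derivatives of $F^{\otimes k}$ span
$S^k(F^\perp)$ at $\sigma$. So the condition is open in $\sigma$, and it is
unaffected by rescaling $F$ by a CR function. Multiplying $P$ by a linear form
shows that $k$-free implies $(k-1)$-free. For $k=1$ this is the finite
nondegeneracy of Lamel \cite{Lamel}.

Use Heisenberg coordinates $(z,u,w)\in\C^m\times\C^d\times\C$ centred at $\sigma$,
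in which the sphere is $\operatorname{Im}w=|z|^2+|u|^2$. We may take $\Si$ to be a
graph $u=\phi$, where $\phi$ is a CR function whose Taylor series $\phi(z,w)$ has
no constant or linear terms. Every polynomial of this kind occurs.

\begin{prop}\label{GenericFree}
The submanifold is $k$-free at $\sigma$ if and only if no nonzero polynomial
$P(z,u)$ of degree at most $k$ satisfies $P(z,\phi(z,0))=0$ as a formal power
series. This holds whenever the jet of $\phi$ of order $k(k+1)^d$ lies in a
certain nonempty Zariski open set.
\end{prop}
\begin{proof}
There is a frame $X_j=\partial_{z_j}+a_j\partial_w$ of $T^{1,0}\Si$ with $a_j$ in
the ideal generated by the components of $\bar z$ and $\bar\phi$. The $X_j$
preserve this ideal. So at the origin the iterated $X$-derivatives of a CR
function are its iterated $z$-derivatives. As $F(\sigma)^\perp$ is the hyperplane
$w=0$, the first claim follows.

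Linear independence of the series $z^\alpha\phi(z,0)^\gamma$, for
$|\alpha|+|\gamma|\le k$, up to order $k(k+1)^d$ is a Zariski open condition on the
jet. It holds for $\phi^a=z_1^{(k+1)^a}$, $a=1,\dots,d$. Indeed these series are
then distinct monomials of degree at most $k(k+1)^d$, by uniqueness of
expansions in base $k+1$.
\end{proof}

For example, $\phi^a=e^{c_az_1}-1-c_az_1$ is $k$-free for every $k$ if the $c_a$
are linearly independent over $\mathbb Q$. Freeness is used only through the
following lemma.

\begin{lem}\label{Separate}
Let $\Si$ be $k$-free on a nonempty open set $O$.
\begin{enumerate}
\item Let $\Phi(\sigma,\ell)$ be a homogeneous polynomial of degree at most $k$ in
$\ell\in\bV^*$, whose coefficients are CR functions on $O$. If
$\Phi(\sigma,F^\flat(\sigma))=0$ on $O$, then $\Phi(\sigma,\ell)=0$ whenever
$\ell(F(\sigma))=0$.
\item If $P$ is a homogeneous polynomial of degree at most $k$ on $\bV$, and
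$P\circ F=0$ on $O$, then $P=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply $\bar X_1\cdots\bar X_j$ to the identity; these fields annihilate
the coefficients. It follows that for each fixed $\sigma$ the polynomial
$v\mapsto\overline{\Phi(\sigma,v^\flat)}$ satisfies the hypothesis of Definition
\ref{FreeDef} at $\sigma$. So it vanishes on $F(\sigma)^\perp$. In (2), $P$ vanishes
on the infinitely many hyperplanes $F(\sigma)^\perp$.
\end{proof}

\subsection{Hyperplane Sections}
Assume the hypothesis of Theorem \ref{ThmC}. Let $g:\Si\to\bS^{2n'+1}$ be a smooth
CR map, with lift $G=(1,g)$ to $\bV'=\C^{n'+1,1}$. Put $k_0=\binom{n'+2}2$. All the
polynomials to which we apply Lemma \ref{Separate} will have degree at most
$2(n'+1)k_0\le(n'+2)^3$.

Choose a small open set $O\subset\Si$ on which $\Si$ is $(n'+2)^3$-free. Suitable
linear functions $z_0,\dots,z_m$ on $\C^{n+1}$ embed $O$ as a strictly pseudoconvex
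hypersurface in $\C^{m+1}$. By Lewy's extension theorem (see \cite{Boggess}),
after shrinking $O$ the maps $F$ and $G$ extend holomorphically to a connected
one-sided neighbourhood $\Omega$, smoothly up to $O$. By transversality we may
assume $\ip{\partial_0F}{F}\ne0$ on $O$. Define
\begin{gather*}
I=\{(z,\ell)\in\Omega\times\bV^*:\ell(F(z))=0\},\\
L_j=\ell(\partial_0F)\,\partial_j-\ell(\partial_jF)\,\partial_0\qquad(j=1,\dots,m).
\end{gather*}
The manifold $I$ is a vector bundle over $\Omega$, and so is connected. The fields
$L_j$ are tangent to $I$. Where $\ell(\partial_0F)\ne0$, the projection $I\to\bV^*$
is a submersion and the $L_j$ span its fibres. These fibres are the hyperplane
sections of $F(\Omega)$.

On $O$, setting $\ell=F^\flat$ turns the $L_j$ into a frame $X_j$ of $T^{1,0}\Si$.
Since $X_jF^\flat=0$,
\begin{equation}\label{LX}
(L_{j_1}\cdots L_{j_t}G)(\sigma,F^\flat(\sigma))=(X_{j_1}\cdots X_{j_t}G)(\sigma).
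\end{equation}

Consider the span, over the meromorphic functions on $I$, of the derivatives
$L_{j_1}\cdots L_{j_t}G$ of order at most $\nu$. These spans increase strictly with
$\nu$ until they stabilise. So the final span has a basis $G_1=G,G_2,\dots,G_e$,
with $e\le n'+2$, in which $G_i$ is a derivative of order at most $i-1$. Put
\[
\Delta(z,\ell)=G_1\wedge\dots\wedge G_e\in\Lambda^e\bV'.
\]
This is a homogeneous polynomial in $\ell$ of degree at most $k_0$, with
coefficients holomorphic on $\Omega$ and smooth up to $O$. It is not identically
zero on $I$, and there each $L_j\Delta$ is a meromorphic multiple of $\Delta$.

\begin{lem}\label{Rational}
There is a nonzero homogeneous polynomial map $\Xi:\bV^*\to\Lambda^e\bV'$, of degree
$\delta\le k_0$, such that $\Xi(\ell)$ and $\Delta(z,\ell)$ are linearly dependent
whenever $z\in\Omega\cup O$ and $\ell(F(z))=0$.
\end{lem}
\begin{proof}
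Choose $(z^*,\ell_1)\in I$ at which $\Delta$ and $\ell_1(\partial_0F)$ are nonzero.
Near this point the projective class $[\Delta]$ is constant on the fibres of
$I\to\bV^*$. So $[\Delta(z,\ell)]=\chi(\ell)$ for a holomorphic map $\chi$ defined
near $\ell_1$.

The functions $1,z_0,\dots,z_m$ are linear combinations of components of $F$, and
$m+1\ge2$. So there is $\ell_2$ with $\ell_2(F(z^*))=0$ such that $\ell_1\circ F$ and
$\ell_2\circ F$ have independent differentials at $z^*$. By the implicit function
theorem, for all $(\ell,\ell')$ near $(\ell_1,\ell_2)$ the functions $\ell\circ F$ and
$\ell'\circ F$ have a common zero $z$ near $z^*$. For small $t$ we then have
\begin{equation}\label{line}
\chi(\ell+t\ell')=[\Delta(z,\ell+t\ell')],
\end{equation}
which is rational in $t$.

Take a basis of $\bV^*$ consisting of vectors near $\ell_2$. In the corresponding
coordinates, the affine components of $\chi$ are holomorphic on a polydisc and
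rational in each variable separately. Such functions are rational, by a
classical theorem of Hurwitz \cite[Chapter IX]{BM}. As $\chi$ is invariant under
scaling, $\chi=[\Xi]$ for homogeneous polynomials $\Xi$ without common factor.
These have no common zero on a generic projective line. Comparison with
\eqref{line} then shows that their degree is at most $k_0$. Finally, the linear
dependence holds on an open subset of $I$. It therefore holds on all of $I$, and
by continuity over $O$.
\end{proof}

\subsection{The Rational Extension}
We now recover $g$ from $\Xi$. The idea of intersecting the span of the
derivatives with its orthogonal complement comes from Forstneri\v c's work on
reflection \cite{Forstneric}; compare also \cite{MZ}.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Suppose that $\Delta(\sigma,F^\flat(\sigma))$ vanished identically on $O$. By Lemma
\ref{Separate}(1), $\Delta$ would have zero boundary values on $I$ over $O$. It
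would then vanish on $I$ by boundary uniqueness, which is false. By Lemma
\ref{Separate}(2), $\Xi\circ F^\flat$ vanishes on no open subset of $O$. So both are
nowhere zero on some nonempty open set $O'\subset O$.

For $\sigma\in O'$ let $A_\sigma\subset\bV'$ be the $e$-plane spanned by the
$G_i(\sigma,F^\flat(\sigma))$. Its Pl\"ucker vector is $\Xi(F^\flat(\sigma))$. By
\eqref{LX} we have $G(\sigma)\in A_\sigma\subset G(\sigma)^\perp$. The Hermitian form
is definite on $G^\perp/\C G$, so
\[
A_\sigma\cap A_\sigma^\perp=\C G(\sigma).
\]
Now $v\in A_\sigma$ if and only if $v\wedge\Xi(F^\flat)=0$. Likewise
$v\in A_\sigma^\perp$ if and only if the contraction of $v^\flat$ with
$\Xi(F^\flat)$ vanishes. Conjugating the second condition, we see that
$\C G(\sigma)$ is the solution space of a linear system. In each equation the
coefficients are homogeneous polynomials of degree $\delta$, either in
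$F^\flat(\sigma)$ or in $F(\sigma)$.

Fix $\sigma_0\in O'$ and select $n'+1$ equations which are independent there.
Cramer's rule gives a bihomogeneous polynomial map
$\Psi:\bV\times\bV^*\to\bV'$, of total degree $(n'+1)\delta$, such that
$\Psi(F,F^\flat)$ spans $\C G$ near $\sigma_0$. By Lemma \ref{Separate}(1),
\begin{equation}\label{wedge}
G(\sigma)\wedge\Psi(F(\sigma),\ell)=0\qquad\text{whenever }\ell(F(\sigma))=0,
\end{equation}
for $\sigma$ near $\sigma_0$.

For $\lambda,\mu\in\bV^*$ put $\ell_{\lambda\mu}(v)=\lambda(v)\mu-\mu(v)\lambda$. This
covector annihilates $v$, and it equals $\mu$ if $\mu(v)=0$ and $\lambda(v)=1$. Take
$\mu=F^\flat(\sigma_0)$ and any $\lambda$ with $\lambda(F(\sigma_0))=1$, and define
\[
R(v)=\Psi(v,\ell_{\lambda\mu}(v)).
\]
Then $R$ is a homogeneous polynomial map of degree at most $(n'+1)k_0$, and
$R(F(\sigma_0))\ne0$. By \eqref{wedge}, $g=[R\circ F]$ near $\sigma_0$.

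To see that $R$ preserves null vectors, define a polynomial $P$ on
$\bV\times\bV^*$ by $P(v,w^\flat)=\ip{R(v)}{R(w)}$. Near $\sigma_0$ we have
$P(F,F^\flat)=0$. By Lemma \ref{Separate}(1), $P(F,\ell_{\lambda\mu}(F))=0$ for all
$\lambda$ and $\mu$. The polynomial $v\mapsto P(v,\ell_{\lambda\mu}(v))$ has degree at
most $2(n'+1)k_0$, so it is zero by Lemma \ref{Separate}(2). Hence $P(v,\ell)=0$
whenever $\ell(v)=0$. In particular $R(v)$ is null when $v$ is.

Thus $[R]$ is a rational map, holomorphic near $\sigma_0$, which takes a piece of
$\bS^{2n+1}$ into $\bS^{2n'+1}$. Such a map is either constant or a proper map of
the balls, holomorphic near the closed ball \cite{Forstneric,CiSu}. The CR map
$g-[R]|_\Si$ vanishes on an open set. By one-sided extension and boundary
uniqueness the interior of its zero set is closed. As $\Si$ is connected,
$g=[R]|_\Si$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorD}]
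Since $n'+2\le2n+1$, Theorem \ref{ThmC} shows that $g$ is the restriction of a
proper map from the ball in $\C^{n+1}$ to the ball in $\C^{n'+1}$, holomorphic
near the boundary. Properness forces $n'\ge n$. By Faran's theorem \cite{Faran},
a proper map from the ball in $\C^N$ to the ball in $\C^{N'}$ which is holomorphic
near the boundary is the linear inclusion followed by an automorphism, provided
$N\le N'\le2N-2$. Here $N=n+1$ and $N'=n'+1\le2n$.
\end{proof}

\begin{rem}\label{Whitney}
The components of the Whitney map $\bS^{2n+1}\to\bS^{4n+1}$, together with $1$, are
linearly independent polynomials of degree at most two. By Lemma
\ref{Separate}(2) they remain independent on $\Si$. So the restriction of this map
to $\Si$ is not congruent to the inclusion, and Corollary \ref{CorD} fails at
$n'=2n$ for every $\Si$ to which it applies. Theorem \ref{ThmC} still applies for
larger $n'$, and reduces the classification of CR maps from a sufficiently free
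$\Si$ to that of rational maps between spheres.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Allendoerfer} C.~B. Allendoerfer, \emph{Rigidity for spaces of class
greater than one}, Amer. J. Math. \textbf{61} (1939), 633--644.

\bibitem{BBG} E. Berger, R. Bryant and P. Griffiths, \emph{The Gauss equations
and rigidity of isometric embeddings}, Duke Math. J. \textbf{50} (1983),
803--892.

\bibitem{BM} S. Bochner and W.~T. Martin, \emph{Several Complex Variables},
Princeton University Press, 1948.

\bibitem{Boggess} A. Boggess, \emph{CR Manifolds and the Tangential
Cauchy-Riemann Complex}, CRC Press, 1991.

\bibitem{BC} F.~E. Burstall and D.~M.~J. Calderbank, \emph{Conformal
submanifold geometry I--III}, arXiv:1006.5700.

\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I},
American Mathematical Society, 2009.

\bibitem{CM} S.~S. Chern and J.~K. Moser, \emph{Real hypersurfaces in complex
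manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{CiSu} J.~A. Cima and T.~J. Suffridge, \emph{Boundary behavior of
rational proper maps}, Duke Math. J. \textbf{60} (1990), 135--138.

\bibitem{CG} S.~N. Curry and A.~R. Gover, \emph{CR embedded submanifolds of CR
manifolds}, Mem. Amer. Math. Soc. \textbf{258} (2019). Numbering refers to
arXiv:1511.07928.

\bibitem{DLR} G. Della Sala, B. Lamel and M. Reiter, \emph{Sufficient and
necessary conditions for local rigidity of CR mappings and higher order
infinitesimal deformations}, arXiv:1906.02584.

\bibitem{Ebenfelt} P. Ebenfelt, \emph{Partial rigidity of degenerate CR
embeddings into spheres}, arXiv:1208.2731.

\bibitem{EHZ} P. Ebenfelt, X. Huang and D. Zaitsev, \emph{Rigidity of
CR-immersions into spheres}, Comm. Anal. Geom. \textbf{12} (2004), 631--670.

\bibitem{EHZ2} P. Ebenfelt, X. Huang and D. Zaitsev, \emph{The equivalence
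problem and rigidity for hypersurfaces embedded into hyperquadrics}, Amer. J.
Math. \textbf{127} (2005), 169--191.

\bibitem{EM} P. Ebenfelt and A. Minor, \emph{On CR embeddings of strictly
pseudoconvex hypersurfaces into spheres in low dimensions}, Trans. Amer. Math.
Soc. \textbf{366} (2014), 5693--5706.

\bibitem{Faran} J.~J. Faran, \emph{The linearity of proper holomorphic maps
between balls in the low codimension case}, J. Differential Geom. \textbf{24}
(1986), 15--17.

\bibitem{Forstneric} F. Forstneri\v c, \emph{Extending proper holomorphic
mappings of positive codimension}, Invent. Math. \textbf{95} (1989), 31--61.

\bibitem{GaoNg} Y. Gao and S.-C. Ng, \emph{A hyperplane restriction theorem for
holomorphic mappings and its application for the gap conjecture}, Math. Ann.
\textbf{388} (2024).

\bibitem{HL} M. Hochster and D. Laksov, \emph{The linear syzygies of generic
forms}, Comm. Algebra \textbf{15} (1987), 227--239.

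\bibitem{HJL} X. Huang, S. Ji and B. Lee, \emph{CR and holomorphic embeddings
and pseudo-conformally flat metrics}, arXiv:1210.4046.

\bibitem{KO} S.-Y. Kim and J.-W. Oh, \emph{Local embeddability of
pseudohermitian manifolds into spheres}, Math. Ann. \textbf{334} (2006), and
\emph{Local embeddability of CR manifolds into spheres}, Math. Ann.
\textbf{344} (2009).

\bibitem{Kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel-Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Lamel} B. Lamel, \emph{Holomorphic maps of real submanifolds in complex
spaces of different dimensions}, Pacific J. Math. \textbf{201} (2001), 357--387.

\bibitem{MZ} N. Mir and D. Zaitsev, \emph{Unique jet determination and extension
of germs of CR maps into spheres}, arXiv:2008.07194.

\bibitem{Santi} A. Santi, \emph{A generalized integrability problem for
$G$-structures}, arXiv:1306.6817.

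\bibitem{Thomas} T.~Y. Thomas, \emph{Riemann spaces of class one and their
characterization}, Acta Math. \textbf{67} (1936), 169--211.

\bibitem{WYZ} Z. Wang, C. Yue and X. Zhou, \emph{A proof of Ebenfelt's weak SOS
conjecture}, arXiv:2609.27665.

\bibitem{Webster} S.~M. Webster, \emph{The rigidity of C-R hypersurfaces in a
sphere}, Indiana Univ. Math. J. \textbf{28} (1979), 405--416.

\end{thebibliography}

\end{document}
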